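\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sat}{sat}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title{Lower Bounds for Hajnal's Triangle-free Game\\ and Other Saturation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\mathcal{F}$-saturation game, two players start from $n$ isolated vertices and take turns adding edges, never completing a member of $\mathcal{F}$, until no move is left. One player wants many edges and the other wants few, and $\sat_g(n,\mathcal{F})$ is the final number of edges under optimal play. The oldest problem in the subject is to estimate this number for the triangle, where the best known lower bound has order $n(\log n)^2/\log\log n$.

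We prove that $\sat_g(n,K_r)\ge n\,2^{\sqrt{\log_2 n}/16}$ for every $r\ge 3$ and all large $n$. The proof remains valid if the minimizing player is given a private supply of extra vertices, and for triangles in that setting we show that the bound is best possible up to the constant in the exponent. We also prove that $\sat_g(n,C_4)=\Omega(n^{4/3})$.
\end{abstract}

\section{Introduction}

Let $\mathcal{F}$ be a family of graphs. A graph is \emph{$\mathcal{F}$-saturated} if it is edge-maximal among the graphs on its vertex set that contain no member of $\mathcal{F}$. The largest and smallest sizes of such a graph on $n$ vertices are the \emph{extremal number} $\ex(n,\mathcal{F})$ and the \emph{saturation number} $\sat(n,\mathcal{F})$. We drop the braces when $\mathcal{F}$ has a single member.

In the \emph{$\mathcal{F}$-saturation game}, a saturated graph is produced by two opponents, Max and Mini. They begin with $n$ isolated vertices and take turns, Max first, each adding one edge and keeping the graph $\mathcal{F}$-free. Play stops when this is no longer possible. Max tries to maximize the final number of edges and Mini tries to minimize it. The value of the game is the \emph{game saturation number} $\sat_g(n,\mathcal{F})$, and clearly
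\begin{equation}\label{eq:basic}
\sat(n,\mathcal{F})\le \sat_g(n,\mathcal{F})\le \ex(n,\mathcal{F}).
\end{equation}
For a fixed clique $K_r$ with $r\ge 3$, the left side of \eqref{eq:basic} is linear in $n$ \cite{EHM} and the right side is quadratic.

The subject began in 1991, when F\"uredi, Reimer, and Seress \cite{FRS} studied the case $\mathcal{F}=\{K_3\}$, an extremal version of a game of Hajnal. They proved that $\sat_g(n,K_3)\ge(\frac12-o(1))n\log_2 n$. The best published upper bound is $(\frac{26}{121}+o(1))n^2$, due to Bir\'o, Horn, and Wildstrom \cite{BHW}. The lower bound stood for thirty-five years, until the following recent theorem of Pra\l at and Verstra\"ete.

\begin{theorem}[{\cite[Theorem~1.1]{PV}}]\label{thm:PV}
\[
\sat_g(n,K_3)\ge\left(\frac1{192}-o(1)\right)\frac{n(\log_2 n)^2}{\log_2\log_2 n}.
\]
\end{theorem}

Other forbidden families were taken up by Carraher, Kinnersley, Reiniger, and West \cite{CKRW} and by Hefetz, Krivelevich, Naor, and Stojakovi\'c \cite{HKNS}. Among families of cycles, both ends of \eqref{eq:basic} can give the right order of magnitude. Spiro \cite{Spiro} showed that forbidding $C_3$ and $C_5$ leads to a game of quadratic length. English, Masa\v{r}\'ik, McCourt, Meger, Ross, and Spiro \cite{EMMMRS} found very sparse infinite families of cycles whose games have linear length, and asked whether every finite family of cycles gives a superlinear game. For the $4$-cycle, the known lower bound concerns the bipartite version of the game, whose order of growth is singled out in \cite{CKRW} as the most interesting specific question left open there.

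\begin{theorem}[\cite{CKRW}]\label{thm:CKRW}
If the players may only choose edges of $K_{n,n}$, then the $C_4$-saturation game lasts $\Omega(n^{13/12})$ moves under optimal play.
\end{theorem}

\subsection{Our Results}

Our main result improves Theorem~\ref{thm:PV} by a factor larger than every power of $\log n$, and it applies to all cliques at once.

\begin{theorem}\label{thm:clique}
There is an absolute constant $n_0$ such that for all $n\ge n_0$ and all $r\ge3$,
\[
\sat_g(n,K_r)\ge n\,2^{\sqrt{\log_2 n}/16}.
\]
\end{theorem}

\begin{corollary}
For every constant $C$ we have $\sat_g(n,K_3)=\omega(n(\log n)^C)$.
\end{corollary}

For fixed $r\ge4$ we are not aware of any earlier superlinear lower bound.

Pra\l at and Verstra\"ete prove Theorem~\ref{thm:PV} by showing that Max can create more graphs than can be encoded by sparse maximal triangle-free graphs. Our proof also sets Max's freedom of choice against an encoding. Their encoding is applied to the final graph, and their estimate for the number of moves available to Max lasts for $O(n\log n)$ turns. Our new ingredient is a container theorem (Proposition~\ref{prop:container}) that applies to positions in the middle of the game. It shows that Max's earlier choices guarantee him many choices later on, so the argument can be repeated each time the number of edges doubles.

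Theorem~\ref{thm:clique} does not give a bound of the form $n^{1+c}$, and we identify an obstacle to doing so. Our proof still works if Mini has $n$ extra vertices at which Max may not play. We show in Proposition~\ref{prop:opt} that with this help Mini can finish the triangle game in $n\,2^{O(\sqrt{\log n})}$ moves. Thus that version of the game has length $n\,2^{\Theta(\sqrt{\log n})}$.

For the $4$-cycle we obtain a polynomial bound, which raises the exponent in Theorem~\ref{thm:CKRW} from $13/12$ to $4/3$.

\begin{theorem}\label{thm:C4}
If $\mathcal{C}$ is $\{C_4\}$ or $\{C_3,C_4\}$ and $n$ is sufficiently large, then
\[
\sat_g(n,\mathcal{C})\ge \frac{n^{4/3}}{500}.
\]
The same bound holds for the $C_4$-saturation game played on the edges of $K_{n,n}$.
\end{theorem}

For comparison, if both players choose uniformly random legal edges in the $C_4$-saturation game, then with high probability it lasts $\Theta(n^{4/3}(\log n)^{1/3})$ moves \cite{BK,Pic}.

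We fix notation in Section~\ref{S:prelim}, and Section~\ref{S:C4} contains the short proof of Theorem~\ref{thm:C4}. Section~\ref{S:clique}, the main part of the paper, proves Theorem~\ref{thm:clique} and Proposition~\ref{prop:opt}. Section~\ref{S:con} lists some open problems.

\subsection{Preliminaries}\label{S:prelim}

Throughout the paper $\ell=\log_2 n$, and $n$ is larger than a suitable absolute constant. For a graph $G$ we write $e(G)$ for its number of edges, $N_G(x)$ and $d_G(x)$ for the neighborhood and degree of a vertex $x$, and $G[S]$ for the subgraph induced by $S$. A non-edge is \emph{legal} if adding it creates no forbidden subgraph. The graph after $t$ moves is $G^{(t)}$, the total number of moves is $T$, and we set $G^{(t)}=G^{(T)}$ for $t>T$.

Our games are finite and have perfect information, so Mini has a deterministic optimal strategy. To prove a lower bound, it is therefore enough to give Max a random strategy that reaches the bound with positive probability against each deterministic strategy of Mini. This use of random play is familiar from the work of Bednarska and \L uczak \cite{BL} on Maker--Breaker games.

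We use the estimate $\sum_{i\le k}\binom Ni\le(3N/k)^k$ for $1\le k\le N$. We also use the Chernoff bounds $\Pr[Y\ge2\mu]\le\exp(-\mu/3)$ and $\Pr[Y\le\mu/2]\le\exp(-\mu/8)$ for a binomial variable $Y$ with mean $\mu$. Finally, suppose that $Y_1,\dots,Y_m$ take values in $\{0,1\}$, and that each equals $1$ with probability at most $p\le1$ given any values of the earlier ones. A union bound over the sets of $\lceil m/2\rceil$ indices gives
\begin{equation}\label{eq:half}
\Pr[Y_1+\dots+Y_m\ge m/2]\le 2^mp^{m/2}=(4p)^{m/2}.
\end{equation}

\section{Proof of Theorem~\ref{thm:C4}}\label{S:C4}

As in \cite{CKRW}, Max builds disjoint stars, and we count short paths between their leaves. We use fewer and larger stars, and we treat the paths through their centers separately.

\begin{proof}[Proof of Theorem~\ref{thm:C4}]
Let $s=\lfloor n^{1/3}\rfloor$ and $m=\lfloor n/(10s)\rfloor$. Max fixes a set $Z$ of $2s$ vertices and divides it into two groups of size $s$. On $K_{n,n}$ he takes one group in each part. In his first $2sm$ moves he joins each vertex of $Z$ to $m$ vertices outside $Z$, always choosing a vertex that is currently isolated. Such a move creates no cycle. During these moves at most $2s+3\cdot2sm<n$ vertices are in $Z$ or are non-isolated, so a suitable vertex always exists. Afterwards Max plays arbitrarily.

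The final graph $G$ contains $2s$ disjoint stars with $m$ leaves each. Let $A$ and $B$ be the sets of leaves belonging to the two groups of centers, and let $S=A\cup B$. Since $G$ is saturated, each of the $(sm)^2$ pairs in $A\times B$ is joined by a path of length at most $3$. We bound the number of such paths.

Let $f(x)=|N_G(x)\cap S|$, so that $\sum_xf(x)\le2e(G)$. As $G$ is $C_4$-free, two leaves of the same star have no common neighbor other than its center. Hence
\[
f(x)\le2s\quad\text{for }x\notin Z,\qquad f(x)\le m+2s\le2m\quad\text{for all }x.
\]
There are at most $e(G)$ paths of length $1$ with both ends in $S$, and at most $\sum_xf(x)^2\le4m\,e(G)$ of length $2$. An edge $xy$ is the middle edge of at most $f(x)f(y)$ paths of length $3$ with both ends in $S$. We split these paths into three cases.

\textbf{Case 1:} $x,y\notin Z$. There are at most $4s^2e(G)$ such paths.

\textbf{Case 2:} $x,y\in Z$. Since $\ex(2s,C_4)=O(s^{3/2})$ \cite{KST}, there are $O(m^2s^{3/2})=O(n^{11/6})$ such paths.

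\textbf{Case 3:} $x\in Z$ and $y\notin Z$. Let $g(y)=|N_G(y)\cap Z|$. Two vertices of $Z$ have at most one common neighbor, so $\sum_y\binom{g(y)}2\le2s^2$. Since $g\le1+\binom g2$ for every integer $g\ge0$, the number of such paths is at most
\[
2m\sum_{y\notin Z}g(y)f(y)\le2m\left(\sum_yf(y)+2s\sum_y\binom{g(y)}2\right)\le4m\,e(G)+8ms^3.
\]

Adding these bounds and noting that $ms^3=O(n^{5/3})$, we find
\[
(sm)^2\le(4s^2+8m+1)e(G)+O(n^{11/6}).
\]
The left side is $(\frac1{100}+o(1))n^2$, and the coefficient of $e(G)$ is $(\frac{24}5+o(1))n^{2/3}$. Therefore $e(G)\ge(\frac1{480}-o(1))n^{4/3}$.
\end{proof}

\section{Clique Saturation Games}\label{S:clique}

We first outline the argument. Max plays random legal edges, taking care that they are not concentrated on a small set of vertices. Suppose that after $t=dn$ moves few legal edges remain. We show that, apart from the edges at a small set of vertices, the current graph lies inside a sparse graph, which we call its \emph{container}. Writing down the current graph would take about $\log n$ bits per edge. The container can be written down with only $O(\log d+\log\log n)$ bits per edge.

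There are thus few containers, and Max's earlier random edges are unlikely to fit inside any of them unless he was already short of legal moves when he chose those edges. It follows that his supply of moves shrinks by a factor of at most $(d\log n)^{O(1)}$ when $d$ doubles. After $k$ doublings it has shrunk by $2^{O(k^2+k\log\log n)}$, and so the game survives $\Omega(\sqrt{\log n})$ doublings.

The use of containers goes back to Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}, and was developed in general form in \cite{BMS,ST}. In particular, locating a set from the neighborhoods of a small sample, as we do in Lemma~\ref{lem:sample}, is a standard device of that method. The general theorems give $\exp(n^{3/2+o(1)})$ containers for triangle-free graphs, whereas we can afford only $\exp(n^{1+o(1)})$. We construct ours directly.

\subsection{Open Positions}

Fix $r\ge3$ and a set $V$ of $n$ vertices. We work with a slightly more general game.

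\begin{definition}
Let $U$ be a finite set disjoint from $V$. The \emph{$U$-assisted $K_r$-saturation game} starts from the empty graph on $V\cup U$. Max may add any legal edge inside $V$, and Mini may add any legal edge at all. The game ends when there is no legal edge inside $V$.
\end{definition}

The ordinary game is the case $U=\emptyset$. A \emph{position} is a finite $K_r$-free graph $G$ whose vertex set contains $V$. We write $L(G)$ for the graph on $V$ formed by the legal edges inside $V$. Max will maintain the following property, with parameters that decrease as the game goes on.

\begin{definition}
Let $\alpha>0$ and let $D$ be a positive integer. A position $G$ is \emph{$(\alpha,D)$-open} if $L(G)$ has a subgraph with maximum degree at most $D$ and at least $\alpha nD$ edges. We call such a subgraph a \emph{witness}.
\end{definition}

Adding edges to $G$ can only remove edges from $L(G)$. Hence if $G^{(t)}$ is $(\alpha,D)$-open, then so is every earlier position, and $T>t$.

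\begin{lemma}\label{lem:cover}
If a position $G$ is not $(\alpha,D)$-open, then there is a set $W_0\sub V$ with $|W_0|\le2\alpha n$ such that at most $\alpha nD$ edges of $L(G)$ are disjoint from $W_0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an edge-maximal spanning subgraph of $L(G)$ with maximum degree at most $D$, and let $W_0$ be its set of vertices of degree $D$. We have $e(\Gamma)<\alpha nD$, so $|W_0|\le2\alpha n$. By maximality, every edge of $L(G)$ disjoint from $W_0$ belongs to $\Gamma$.
\end{proof}

\subsection{Containers for Positions that are not Open}

Call a triple $(t,\alpha,D)$ \emph{admissible} if $t$ and $D$ are integers and
\[
n/4\le t\le n^{1.01},\qquad n^{-0.01}\le\alpha\le1,\qquad n^{0.6}\le D\le n.
\]
The aim of this subsection is to prove the following.

\begin{proposition}\label{prop:container}
For every admissible triple $(t,\alpha,D)$ there is a family $\mathcal{H}$ of graphs on $V$ with the following properties.
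\begin{enumerate}
\item Every $H\in\mathcal{H}$ has at most $8\alpha nD$ edges.
\item We have $|\mathcal{H}|\le\left(\dfrac{\ell^4t}{\alpha n}\right)^{2t}$.
\item If $G$ is a position with at most $t$ edges that is not $(\alpha,D)$-open, then there are $H\in\mathcal{H}$ and $W\sub V$ such that $|W|\le3\alpha n$ and $G[V\sm W]\sub H$.
\end{enumerate}
\end{proposition}

For the rest of the subsection, fix an admissible triple and a position $G$ with at most $t$ edges that is not $(\alpha,D)$-open. Let $\theta=\alpha nD/t$. A vertex of $G$ is a \emph{hub} if its degree is at least $\theta$. The set $X$ of hubs satisfies
\begin{equation}\label{eq:hubs}
|X|\le\frac{2t}\theta=\frac{2t^2}{\alpha nD}\le2n^{0.43}.
\end{equation}
An \emph{incidence} is an ordered pair $(u,x)$ with $u\in V$ and $ux\in E(G)$. There are at most $2t$ incidences.

We construct graphs $H_0\supseteq H_1\supseteq\cdots$ on $V$ and sets $W_0\sub W_1\sub\cdots$. Take $W_0$ from Lemma~\ref{lem:cover}, and let the edges of $H_0$ be all the pairs in $V\sm W_0$. Given $H_j$, write $e_j=e(H_j)$. If $e_j\le8\alpha nD$, we stop and call $H_j$ the \emph{container of $G$}. Otherwise we set
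\[
\Delta_j=\frac{2\ell e_j}{\alpha n},\qquad\theta_j=\frac{e_j}{8t}>\theta,
\]
and carry out \emph{round $j$}, which has three steps.

\begin{enumerate}
\item Obtain $W_{j+1}$ from $W_j$ by adding the vertices of degree more than $\Delta_j$ in $H_j$. Obtain $H_j'$ from $H_j$ by deleting the edges at these vertices.
\item Call an incidence $(u,x)$ \emph{$j$-heavy} if $|N_{H_j'}(u)\cap N_G(x)|\ge\theta_j$. Note that $x$ must then be a hub. Let $F_j$ be the set of incidences that are $i$-heavy for some $i\le j$.
\item Obtain $H_{j+1}$ from $H_j'$ by deleting each edge $uv$ for which $G[X]$ has a clique $Q$ on $r-2$ vertices with $(u,x),(v,x)\in F_j$ for all $x\in Q$.
\end{enumerate}

\begin{lemma}\label{lem:halve}
There are at most $\ell$ rounds, and at every stage we have $|W_j|\le3\alpha n$ and $G[V\sm W_j]\sub H_j$.
\end{lemma}

\begin{proof}
A pair $uv$ deleted in Step 3 is not an edge of $G$, since otherwise $Q\cup\{u,v\}$ would span a $K_r$. A pair deleted in Step 1 meets $W_{j+1}$. Thus $G[V\sm W_j]\sub H_j$ by induction.

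We claim that $e_{j+1}\le e_j/2$ for every round $j$. Each edge $uv$ of $H_{j+1}$ falls under one of three cases.

\textbf{Case 1:} $uv\in E(G)$. There are at most $t\le\alpha nD<e_j/8$ such edges.

\textbf{Case 2:} $uv$ is legal. It is disjoint from $W_0$, so there are at most $\alpha nD<e_j/8$ such edges.

\textbf{Case 3:} $uv$ is a non-edge of $G$ that is not legal. Then $N_G(u)\cap N_G(v)$ contains a clique $Q$ on $r-2$ vertices. If $(u,x)$ and $(v,x)$ were $j$-heavy for all $x\in Q$, then $Q\sub X$ and Step 3 would have deleted $uv$. So, after possibly exchanging $u$ and $v$, some incidence $(u,x)$ with $x\in Q$ is not $j$-heavy. Given this incidence, $v$ is one of the fewer than $\theta_j$ vertices of $N_{H_j'}(u)\cap N_G(x)$. Hence there are at most $2t\theta_j=e_j/4$ such edges.

This proves the claim. If round $j$ takes place, then $n\le e_j\le2^{-j-1}n^2$, so $j+1\le\ell$. Each round adds at most $2e_j/\Delta_j=\alpha n/\ell$ vertices in Step 1, and $|W_0|\le2\alpha n$, which gives the bound on $|W_j|$.
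\end{proof}

The next lemma is the reason that containers have short descriptions. It confines the heavy incidences of a round to a list that can be computed from $H_j'$ and a very small sample. The bound on the length of the list does not depend on $e_j$.

\begin{lemma}\label{lem:sample}
For every round $j$ there is a set $S_j\sub V\times X$ with $|S_j|\le2t\ell/\theta_j$ such that
\[
P_j:=\{(u,x):uy\in E(H_j')\text{ for some }(y,x)\in S_j\}
\]
contains every $j$-heavy incidence. Moreover, $|P_j|\le M:=32\ell^2t^2/(\alpha n)$.
\end{lemma}

\begin{proof}
Fix a vertex $x$ with $d_G(x)\ge\theta_j$. Only such vertices occur as second coordinates of $j$-heavy incidences. Choose
\[
\left\lceil\frac{d_G(x)\ln(2n)}{\theta_j}\right\rceil\le\frac{\ell\,d_G(x)}{\theta_j}
\]
vertices of $N_G(x)$ independently and uniformly at random. If $(u,x)$ is $j$-heavy, then each chosen vertex lies in $N_{H_j'}(u)$ with probability at least $\theta_j/d_G(x)$, so the probability that none does is at most $1/(2n)$. Some outcome therefore meets $N_{H_j'}(u)$ for all such $u$. Fix this outcome, and put $(y,x)$ in $S_j$ for each chosen vertex $y$ that belongs to $V$.

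After doing this for every $x$, the set $P_j$ contains all $j$-heavy incidences, and $|S_j|\le\sum_x\ell\,d_G(x)/\theta_j\le2t\ell/\theta_j$. Since $H_j'$ has maximum degree at most $\Delta_j$,
\[
|P_j|\le|S_j|\Delta_j\le2t\ell\cdot\frac{8t}{e_j}\cdot\frac{2\ell e_j}{\alpha n}=M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:container}]
Let $\mathcal{H}$ consist of the containers of all positions with at most $t$ edges that are not $(\alpha,D)$-open. The first property holds by the stopping rule, and the third by Lemma~\ref{lem:halve}. It remains to count the containers.

Fix an order on $V$. Given $G$, label its hubs by distinct elements of $\{1,\dots,\lfloor\sqrt n\rfloor\}$, which is possible by \eqref{eq:hubs}. In $S_j$, $P_j$ and $F_j$ we replace each second coordinate by its label, and we order each $P_j$ lexicographically. Set $F_{-1}=\emptyset$. The \emph{record} of $G$ consists of
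\begin{itemize}
\item[(a)] the set $W_0$,
\item[(b)] the copy of $G[X]$ on the set of labels, with unused labels isolated,
\item[(c)] the set of triples $(j,y,x)$ with $(y,x)\in S_j$, and
\item[(d)] the set of pairs $(j,p)$ such that the $p$th element of $P_j$ lies in $F_j\sm F_{j-1}$.
\end{itemize}

The record determines the container. Indeed, (a) determines $H_0$. Suppose that $H_j$ and $F_{j-1}$ are known. From $H_j$ alone we can tell whether the construction stops, and if it does not, we can compute $H_j'$. Then (c) gives $P_j$. Every element of $F_j\sm F_{j-1}$ is $j$-heavy and hence lies in $P_j$, so (d) gives $F_j$. With (b) we can now carry out Step 3 and obtain $H_{j+1}$.

There are at most $2^n$ possibilities for each of (a) and (b). By Lemmas~\ref{lem:halve} and~\ref{lem:sample} and by \eqref{eq:hubs}, the set in (c) has at most $2t\ell^2/\theta\le\sqrt n$ elements. They come from a fixed set of at most $n^2$ triples, so there are at most $2^n$ possibilities for (c) as well. The sets $F_j\sm F_{j-1}$ are disjoint sets of incidences, so the set in (d) has at most $2t$ elements over all rounds together. They come from a fixed set of at most $\ell M$ pairs, and $\ell M\ge2t$. Using $n\le4t$, we conclude that
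\[
|\mathcal{H}|\le2^{3n}\left(\frac{3\ell M}{2t}\right)^{2t}\le64^{2t}\left(\frac{48\ell^3t}{\alpha n}\right)^{2t}\le\left(\frac{\ell^4t}{\alpha n}\right)^{2t}.\qedhere
\]
\end{proof}

\subsection{The Main Result for Cliques}

We now describe Max's strategy. None of the estimates above or below depends on $r$ or $U$.

\begin{proposition}\label{prop:main}
For every $r\ge3$ and every $U$, and whichever player starts, Max can make the $U$-assisted $K_r$-saturation game last at least $n\,2^{\sqrt\ell/16}$ moves.
\end{proposition}

\begin{proof}
Let $k=\lfloor\sqrt\ell/15\rfloor$. Set $t_{-1}=0$, and for $0\le i\le k$ define
\[
t_i=2^{i+1}\lceil n/8\rceil,\qquad\alpha_i=\frac1{16^i\ell},\qquad\lambda_i=2^{5i}\ell^5.
\]
Define also
\[
D_0=\lfloor n/4\rfloor,\qquad D_{i+1}=\left\lfloor\frac{D_i}{4\lambda_{i+1}^{32}}\right\rfloor\quad(0\le i<k).
\]
Rounding down a number that is at least $1$ loses at most a factor of $2$. By induction, every $i\le k$ therefore satisfies
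\[
\log_2D_i\ge\ell-3-\sum_{j=1}^i(3+160j+160\log_2\ell)\ge\left(1-\frac{80}{225}-o(1)\right)\ell>0.6\,\ell.
\]
Thus each triple $(t_i,\alpha_i,D_i)$ is admissible. Let $\mathcal{H}_i$ be the corresponding family from Proposition~\ref{prop:container}. These families are fixed before the game begins.

For $0\le i<k$, \emph{phase $i$} consists of moves $t_{i-1}+1,\dots,t_i$. If the phase is completed, then Max makes exactly $m_i:=(t_i-t_{i-1})/2$ of its moves. We have $m_i\ge n/8$ and $m_i\ge t_{i+1}/8$. Since $t_{i+1}\le2^{i+1}n$, it follows that
\begin{equation}\label{eq:count}
|\mathcal{H}_{i+1}|\le\lambda_{i+1}^{2t_{i+1}}\le\lambda_{i+1}^{16m_i}.
\end{equation}

Max plays as follows. If it is his turn in phase $i$ and the position is $(\alpha_i,D_i)$-open, then he selects a witness by some fixed rule and plays one of its edges uniformly at random. We call this a \emph{random move}. On all other turns he plays a legal edge inside $V$ chosen by some fixed rule.

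Fix a deterministic strategy for Mini. For $0\le i<k$ we define two events.
\begin{itemize}
\item $\mathcal{A}_i$: for some $W\sub V$ with $|W|\le3\alpha_{i+1}n$, at least $m_i/2$ random moves of phase $i$ meet $W$.
\item $\mathcal{B}_i$: for some $H\in\mathcal{H}_{i+1}$, at least $m_i/2$ random moves of phase $i$ are edges of $H$.
\end{itemize}
We bound their probabilities with \eqref{eq:half}, using one indicator variable for each of Max's $m_i$ turns in the phase. The variable is $0$ if the turn is not reached or the move is not random.

Fix a set $W$ as in $\mathcal{A}_i$. Given any history of the game, a random move of phase $i$ meets $W$ with probability at most $|W|D_i/(\alpha_inD_i)\le3/16$. Since $|W|\le n/\ell$, there are $2^{o(n)}$ choices of $W$. Hence
\[
\Pr[\mathcal{A}_i]\le2^{o(n)}(3/4)^{m_i/2}\le2^{o(n)}(3/4)^{n/16}.
\]
Next fix $H\in\mathcal{H}_{i+1}$. Given any history, a random move of phase $i$ is an edge of $H$ with probability at most
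\[
\frac{8\alpha_{i+1}nD_{i+1}}{\alpha_inD_i}=\frac{D_{i+1}}{2D_i}\le\frac1{8\lambda_{i+1}^{32}}.
\]
Together with \eqref{eq:half} and \eqref{eq:count}, this gives
\[
\Pr[\mathcal{B}_i]\le\lambda_{i+1}^{16m_i}\left(2\lambda_{i+1}^{32}\right)^{-m_i/2}=2^{-m_i/2}\le2^{-n/16}.
\]
So with positive probability none of these $2k$ events occurs. We claim that in this case $G^{(t_i)}$ is $(\alpha_i,D_i)$-open for every $0\le i\le k$.

The position $G^{(t_0)}$ has at least $n-2t_0\ge D_0+1$ isolated vertices in $V$. The complete graph on $D_0+1$ of them is a witness, since it has $D_0(D_0+1)/2\ge nD_0/8\ge\alpha_0nD_0$ edges.

Now suppose that $G^{(t_i)}$ is $(\alpha_i,D_i)$-open for some $i<k$. Then phase $i$ was completed, and all of its positions were $(\alpha_i,D_i)$-open, so Max made $m_i$ random moves in it. If $G^{(t_{i+1})}$ is not $(\alpha_{i+1},D_{i+1})$-open, then Proposition~\ref{prop:container} gives $H\in\mathcal{H}_{i+1}$ and a set $W$ of size at most $3\alpha_{i+1}n$ such that every edge of $G^{(t_{i+1})}[V]$ meets $W$ or lies in $H$. This applies in particular to the $m_i$ random moves of phase $i$. Hence $\mathcal{A}_i$ or $\mathcal{B}_i$ occurs, a contradiction.

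This proves the claim. Taking $i=k$, we obtain $T>t_k\ge2^{k-2}n\ge n\,2^{\sqrt\ell/16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Apply Proposition~\ref{prop:main} with $U=\emptyset$.
\end{proof}

\subsection{Near Optimality in the Assisted Game}

We now show that the factor $2^{\Theta(\sqrt{\log n})}$ in Proposition~\ref{prop:main} is the true one for the assisted triangle game.

\begin{proposition}\label{prop:opt}
If $|U|=n$, then Mini can end the $U$-assisted $K_3$-saturation game within $n\,2^{52\sqrt\ell}$ moves, whichever player starts.
\end{proposition}

This is not an upper bound on $\sat_g(n,K_3)$. It shows that a substantially better lower bound must use Max's ability to play at the vertices that Mini would like to turn into hubs.

Let $q=\lceil\sqrt\ell\rceil$. Mini will prepare stars whose leaf sets come from the next lemma. The random construction is in the spirit of Alon's covering of the non-edges of a bounded degree graph by independent sets \cite{Alon}.

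\begin{lemma}\label{lem:family}
Let $A$ be a set of at most $n$ elements, and let $D\ge2q$ be an integer. There is a list of at most $5^qD$ subsets of $A$, of total size at most $5^qn$, with the following property. For all disjoint $N,O\sub A$ with $|N|\le D$ and $|O|\ge2D$, some set $B$ in the list satisfies
\[
B\cap N=\emptyset\qquad\text{and}\qquad|B\cap O|\ge\frac{q}{32D}|O|.
\]
\end{lemma}

\begin{proof}
Let $p=q/D\le1/2$, let $\rho=(1-p)^D\ge4^{-q}$, and let $m=\lceil100D\ell/\rho\rceil\le5^qD$. Choose $m$ independent random subsets of $A$, each containing every element independently with probability $p$. By Markov's inequality, with probability at least $1/2$ their total size is at most $2mpn\le5^qn$.

Let $N',O'\sub A$ be disjoint sets of size exactly $D$. A random set avoids $N'$ with probability $\rho$. Independently of this, by Chebyshev's inequality, it contains at least $q/2$ elements of $O'$ with probability at least $1/2$. By the Chernoff bounds, the following two statements hold except with probability at most $2\exp(-m\rho/16)\le2\exp(-6D\ell)$:
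\begin{itemize}
\item at most $2m\rho$ of the sets avoid $N'$;
\item at least $m\rho/4$ of the sets avoid $N'$ and contain at least $q/2$ elements of $O'$.
\end{itemize}
There are at most $n^{2D}$ pairs $(N',O')$. We may therefore fix a list of total size at most $5^qn$ for which both statements hold for every pair. For each pair, the average of $|B\cap O'|$ over the sets $B$ avoiding $N'$ is then at least $q/16$.

Given $N$ and $O$, move elements from $O$ to $N$ to obtain a set $N'$ of size $D$. The set $O''=O\sm N'$ has at least $|O|/2\ge D$ elements. Averaging over all $D$-element sets $O'\sub O''$ shows that some $B$ avoiding $N'$ has $|B\cap O''|\ge q|O''|/(16D)\ge q|O|/(32D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Mini plays in three stages, for as long as the game continues. She never adds an edge inside $V$.

\textbf{Stage 1.} Let $c=\lceil2\ell\rceil$ and fix $z_1,\dots,z_c\in U$. To give a vertex of $V$ \emph{color $i$} is to join it to $z_i$. On each turn Mini takes an uncolored vertex of $V$ of largest degree and gives it a color that none of its neighbors has. Such a move is legal.

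We check that a color is always available, by the usual argument for the box game of Chv\'atal and Erd\H{o}s \cite{CE}. Let $v_1,\dots,v_s$ be the first $s$ vertices that she selects, and let $\mu_j$ be the average degree of $v_j,\dots,v_s$ at the moment she selects $v_j$. Removing $v_j$ does not increase this average, and Max's next move adds at most $2$ to the sum of the remaining degrees. Thus $\mu_{j+1}\le\mu_j+2/(s-j)$. As $\mu_1\le1$, the degree of $v_s$ when it is selected is $\mu_s\le3+2\ln n<c$.

Stage 1 ends with a partition of $V$ into color classes $V_1,\dots,V_c$. Each class has a common neighbor, so it stays independent for the rest of the game.

\textbf{Stage 2.} Call the numbers $2q,4q,8q,\dots$ \emph{scales}, and call a scale \emph{small} if it is at most $n/6^q$. For all $i<j$ and every small scale $D$, Mini takes the list given by Lemma~\ref{lem:family} for $A=V_i$. For each set $B$ in the list she takes a new vertex $x(i,j,D,B)\in U$ and joins it to every vertex of $B$. These moves are legal because $V_i$ is independent.

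The first two stages use at most $c+c^2(5/6)^qn<n/2$ vertices of $U$. Mini makes at most $n+c^2\ell\,5^qn$ moves in them, so the graph has at most $6^qn$ edges when they are over. She splits the unused vertices of $U$ into two nearly equal parts, and keeps the $\Omega(n^2)$ edges between these parts as \emph{waiting moves}.

\textbf{Stage 3.} Suppose that Max has just played $ab$, where $a\in V_i$, $b\in V_j$ and $i<j$. Let $N$ be the set of neighbors of $b$ in $V_i$, and let $O$ be the set of $v\in V_i$ for which $bv$ is legal. Let $D$ be the least scale with $D\ge|N|$. If $D$ is small and $|O|\ge2D$, then Mini takes $B$ as in Lemma~\ref{lem:family} and joins $b$ to $x=x(i,j,D,B)$. Otherwise she makes a waiting move.

The pair $bx$ is not already an edge, since $B$ meets $O$. It is legal, since all neighbors of $x$ lie in $B\cup V_j$, where $b$ has no neighbor. Playing it removes $B\cap O$ from $O$, and so multiplies $|O|$ by at most $1-q/(32D)$.

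We now bound the number of edges at any moment up to which Mini has been able to follow this strategy. Fix $i<j$ and $b\in V_j$. Let $d_0$ be the number of neighbors of $b$ in $V_i$ at the start of Stage 3, and let $d$ be this number now. Let $D^*\le2(d_0+q)$ be the least scale that is at least $d_0$.

Consider a small scale $D>D^*$ with $3D\le d$. In Stage 3, Max raised $|N|$ to each of the values $D/2+1,\dots,D$. Throughout this period $|O|\ge d-D\ge2D$, because every later neighbor of $b$ in $V_i$ was still in $O$. Mini therefore answered all $D/2$ of these moves at $b$, and her answers multiplied $|O|$ by at most
\[
\left(1-\frac q{32D}\right)^{D/2}\le\exp(-q/64).
\]
The set $O$ starts with at most $n$ elements, never grows, and is nonempty after these answers. Hence there are at most $64(\ln n)/q\le45q$ such scales. It follows that $D=2^{45q+1}D^*$ either is not small or satisfies $3D>d$. In both cases
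\[
d\le6^qD\le6^q\,2^{45q+2}(d_0+q).
\]

Summed over all $b$ and $i$, the numbers $d_0+q$ total at most $6^qn+cqn\le2\cdot6^qn$. So there are at most $36^q\,2^{45q+3}n\le2^{51q}n$ edges inside $V$. These include all of Max's moves, so at most $2^{51q+1}n+1\le n\,2^{52\sqrt\ell}$ moves have been played. In particular the waiting moves never run out, and the bound holds at the end of the game.
\end{proof}

\section{Concluding Remarks}\label{S:con}

The identity of the first player can change the order of magnitude of a saturation game \cite{HKNS}. It plays no role in our proofs, so Theorems~\ref{thm:clique} and~\ref{thm:C4} also hold when Mini starts.

The order of magnitude of $\sat_g(n,K_3)$ remains open, and the following seems to be the natural next step.

\begin{problem}
Is there a constant $c>0$ such that $\sat_g(n,K_3)\ge n^{1+c}$ for all large $n$?
\end{problem}

By Proposition~\ref{prop:opt}, the answer is negative for the assisted game. A positive answer would require Max to interfere with a strategy of the kind used there, for instance by making the centers of Mini's stars unavailable to most vertices.

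For the $4$-cycle, the exponent now lies between $4/3$, which is the exponent of random play, and $3/2$, which is the exponent of the extremal number.

\begin{problem}
Is $\sat_g(n,C_4)=n^{4/3+o(1)}$?
\end{problem}

Together with \cite{FRS}, Theorem~\ref{thm:C4} answers the question of English et al.\ \cite{EMMMRS} on finite families of cycles when all the cycles have length at most $4$. Our container argument does not apply to longer cycles. It relies on the fact that an illegal pair is blocked by common neighbors of its two ends, which allows us to charge the pair to a single incidence.

\begin{problem}
Is $\sat_g(n,C_5)=\omega(n)$?
\end{problem}

\end{document}
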